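\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newtheorem*{main1}{Main Result A}
\newtheorem*{main2}{Main Result B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Complex symmetric linear fractional composition operators]
{A short proof of the classification of complex symmetric linear fractional composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao and Zhou determined the linear fractional self-maps of the disk whose composition operators are complex symmetric on the Hardy space. We give a short, self-contained proof of their theorem. One inequality between Poisson kernels treats the elliptic automorphisms of all orders together, and the non-automorphisms come down to the norms of two rational functions of degree one.
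\end{abstract}

\maketitle

\section{Introduction}

A conjugation on a complex Hilbert space $\mathcal{H}$ is a conjugate-linear map $C:\mathcal{H}\to\mathcal{H}$ with $C^2=I$ and $\langle Cf,Cg\rangle=\langle g,f\rangle$ for all $f,g\in\mathcal{H}$. A bounded operator $T$ is $C$-symmetric if $T=CT^*C$, and complex symmetric if it is $C$-symmetric for some conjugation $C$.

Every analytic self-map $\varphi$ of the unit disk $D$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(D)$. Garcia and Hammond \cite{GH} asked which of these operators are complex symmetric. Rotations give examples. So do involutive automorphisms, by a theorem of Garcia and Wogen \cite{GW}. Here involutive means $\varphi(\varphi(z))=z$, so the identity is included.

Bourdon and Waleed Noor \cite{BN} showed that the symbol of a complex symmetric composition operator fixes a point of $D$. They also excluded the elliptic automorphisms, other than rotations, of infinite order or of finite order at least $4$. Gao and Zhou \cite{GZ} settled the remaining order $3$ and so obtained the following result, which is Theorem \ref{thmA} below.

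\begin{main1}
An automorphism of $D$ induces a complex symmetric composition operator on $H^2(D)$ exactly when it is a rotation or is involutive.
\end{main1}

Narayan, Sievewright and Thompson \cite{NSTh} found further examples among the linear fractional maps that fix $0$ or $\infty$. The main theorem of \cite{GZ}, which is Theorem \ref{thmB} below, says that these complete the list of linear fractional examples. Fixed points are taken on the Riemann sphere $\hat{\mathbb{C}}$.

\begin{main2}
A nonconstant linear fractional self-map $\varphi$ of $D$ induces a complex symmetric composition operator on $H^2(D)$ exactly in the following cases:

(i) $\varphi$ fixes $0$ and a point of $\hat{\mathbb{C}}\setminus\overline{D}$;

(ii) $\varphi$ fixes $\infty$ and a point of $D$;

(iii) $\varphi$ is an involutive automorphism.
\end{main2}

The proof in \cite{GZ} takes the results of \cite{BN}, \cite{GW} and \cite{NSTh} as input. For order $3$ it describes the eigenspaces of $C_\varphi$ and $C_\varphi^*$, solves two infinite linear systems, and computes the norms of the resulting rational functions. For non-automorphisms it compares three eigenvectors of $C_\varphi$ with three of $C_\varphi^*$. Later, Narayan, Sievewright and Tjani \cite{NSTj} considered general symbols. Their abstract states that, elliptic automorphisms apart, complex symmetry forces $\varphi$ to fix $0$ or to be linear. This overlaps with Theorem \ref{affine} below; we have not seen their proof and do not use their result. For order $3$ we know of no earlier proof other than that of Gao and Zhou.

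In this paper we prove both results without assuming any earlier theorem on complex symmetry. Two steps account for the simplification. For automorphisms we use no eigenspaces, and the order plays no role: we compare $\|C_\varphi f\|^2-\|C_\varphi^{-1}f\|^2$ with the same expression for the adjoint, and test the resulting inequality at one point of the circle. For non-automorphisms we show that $Cz$ is obtained from $C1$ by a differentiation, which replaces the calculation with the third pair of eigenvectors. The remaining ingredients are known. Each is proved here and credited where it appears.

\section{Preliminary}

The monomials $z^k$, $k\geqslant0$, form an orthonormal basis of $H^2(D)$, and $\|f\|^2=\int|f|^2\,dm$, where $m$ is normalized arc length on $\partial D$. For $w\in D$ put
$$K_w(z)=\frac{1}{1-\overline{w}z},\qquad K_w^{[1]}(z)=\frac{z}{(1-\overline{w}z)^2},\qquad \varphi_w(z)=\frac{w-z}{1-\overline{w}z}.$$
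Then $\langle f,K_w\rangle=f(w)$, $\langle f,K_w^{[1]}\rangle=f'(w)$ and $C_\varphi^*K_w=K_{\varphi(w)}$. In particular,
\begin{equation}\label{norms}
\|K_w\|^2=\frac{1}{1-|w|^2},\qquad \|K_w^{[1]}\|^2=\frac{1+|w|^2}{(1-|w|^2)^3}.
\end{equation}
Let $k_w=K_w/\|K_w\|$. For $\zeta\in\partial D$, the Poisson kernel is
$$P_w(\zeta)=\frac{1-|w|^2}{|\zeta-w|^2}=|k_w(\zeta)|^2=|\varphi_w'(\zeta)|.$$
We write $S$ for the shift $Sf=zf$, and $R$ for the conjugation $(Rf)(z)=\overline{f(\overline{z})}$.

Every automorphism of $D$ has the form $\psi=\mu\varphi_p$ with $|\mu|=1$ and $p=\psi^{-1}(0)$. We need two classical formulae for such maps (see \cite{CM} for background):
\begin{equation}\label{two}
\|C_\psi f\|^2=\int|f|^2P_{\psi(0)}\,dm,\qquad
C_\psi C_\psi^*=A_p:=\frac{(I-\overline{p}S)(I-pS^*)}{1-|p|^2}.
\end{equation}
The first is a change of variables, since $|(\psi^{-1})'|=P_{\psi(0)}$ on $\partial D$. For the second, apply both sides to $K_w$, and use $S^*K_w=\overline{w}K_w$ and
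$$\frac{1}{1-\overline{\psi(w)}\psi(z)}=\frac{(1-\overline{p}z)(1-p\overline{w})}{(1-|p|^2)(1-\overline{w}z)}.$$

\begin{remark}\label{rot}
Replacing $\varphi(z)$ by $e^{i\theta}\varphi(e^{-i\theta}z)$ replaces $C_\varphi$ by a unitarily equivalent operator. This affects neither complex symmetry nor the conditions in Main Results A and B. We call it rotating the disk.
\end{remark}

The Denjoy--Wolff theorem \cite[Theorem 2.51]{CM} says that if an analytic self-map $\varphi$ of $D$ is not an automorphism with a fixed point in $D$, then its iterates $\varphi^{[n]}$ converge on $D$ to a constant $a\in\overline{D}$. The next lemma is the fixed point argument of \cite{BN}, arranged so that it also identifies $C1$.

\begin{lemma}\label{fix}
If $C_\varphi$ is $C$-symmetric, then $\varphi$ fixes a point $a\in D$. If moreover $\varphi$ is not an automorphism, then $a$ is unique and $C1=\gamma k_a$ with $|\gamma|=1$.
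\end{lemma}

\begin{proof}
There is nothing to prove for an automorphism with a fixed point in $D$, so let $\varphi^{[n]}\to a\in\overline{D}$. The unit vector $g=C1$ satisfies $C_\varphi^*g=CC_\varphi1=g$. For each $k\geqslant0$, the functions $(\varphi^{[n]})^k$ are bounded in norm and tend to $a^k$ pointwise, hence weakly. Therefore
$$\langle z^k,g\rangle=\langle C_\varphi^nz^k,g\rangle\longrightarrow a^k\langle1,g\rangle\qquad(n\to\infty),$$
that is, $g=g(0)\sum_k\overline{a}^kz^k$. Since $\|g\|=1$, we get $|a|<1$ and $g=\gamma k_a$ with $|\gamma|=1$. As the limit of the iterates, $a$ is the unique fixed point of $\varphi$ in $D$.
\end{proof}

\begin{definition}
The kernel function of a conjugation $C$ on $H^2(D)$ is
$$J(z,w)=(CK_w)(z),\qquad z,w\in D.$$
\end{definition}

The Taylor coefficients of $J$ are the matrix entries of $C$ in the monomial basis. They are bounded, so $J$ is analytic on $D\times D$. Termwise differentiation gives
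\begin{equation}\label{dw}
\partial_wJ(z,w)=(CK_w^{[1]})(z).
\end{equation}

\begin{lemma}\label{ker}
Let $J$ be the kernel function of $C$. Then $C_\varphi$ is $C$-symmetric if and only if $J(\varphi(z),w)=J(z,\varphi(w))$ for all $z,w\in D$.
\end{lemma}

\begin{proof}
The two sides are $(C_\varphi CK_w)(z)$ and $(CC_\varphi^*K_w)(z)$, and the functions $K_w$ span a dense subspace.
\end{proof}

\section{Automorphisms}

In this section $\varphi=\mu\varphi_p$ is an automorphism of $D$. Thus $p=\varphi^{-1}(0)$, and we put $q=\varphi(0)=\mu p$ and $r=|p|=|q|$. The first claim draws an inequality from complex symmetry, and the second shows how rarely it holds.

\begin{claim}\label{c1}
If $C_\varphi$ is complex symmetric, then
\begin{equation}\label{ineq}
|P_p(\zeta)-P_q(\zeta)|\leqslant\frac{2|p-q|}{1-r^2}\qquad\text{for all }\zeta\in\partial D.
\end{equation}
\end{claim}

\begin{proof}
Let $T=C_\varphi$ be $C$-symmetric. Then so is $T^{-1}=C_{\varphi^{-1}}$. Take a unit vector $f$ and put $g=Cf$, so that $\|Tf\|=\|T^*g\|$ and $\|T^{-1}f\|=\|(T^{-1})^*g\|$. Applying \eqref{two} to $\varphi$ and to $\varphi^{-1}$, we obtain
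$$\int|f|^2(P_q-P_p)\,dm=\|Tf\|^2-\|T^{-1}f\|^2=\langle(A_p-A_q)g,g\rangle.$$
Because $|p|=|q|$, the terms in $I$ and $SS^*$ cancel, leaving
$$A_p-A_q=\frac{(\overline{q}-\overline{p})S+(q-p)S^*}{1-r^2}.$$
So the integral has modulus at most $2|p-q|/(1-r^2)$. For $f=k_w$ it is the Poisson integral at $w$ of the continuous function $P_q-P_p$. Letting $w\to\zeta$ gives \eqref{ineq}.
\end{proof}

\begin{claim}\label{c2}
If \eqref{ineq} holds, then $q=p$ or $q=-p$.
\end{claim}

\begin{proof}
Rotate the disk so that $p=x+iy$ and $q=x-iy$. For $\zeta=e^{it}$ we have
\begin{align*}
|\zeta-q|^2-|\zeta-p|^2&=4y\sin t,\\
\overline{\zeta}(\zeta-p)(\zeta-q)&=(1+r^2)\cos t-2x+i(1-r^2)\sin t.
\end{align*}
Since $2|x|<1+r^2$, we can choose $t\in(0,\pi)$ with $(1+r^2)\cos t=2x$. Then
$$|P_p(\zeta)-P_q(\zeta)|=\frac{(1-r^2)\cdot4|y|\sin t}{(1-r^2)^2\sin^2t}=\frac{2|p-q|}{1-r^2}\cdot\frac{1}{\sin t}.$$
By \eqref{ineq}, either $p=q$ or $\sin t=1$. In the second case $x=0$, so $q=-p$.
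\end{proof}

Main Result A follows. The conjugation used for involutions is the one found by Waleed Noor \cite{N}.

\begin{theorem}\label{thmA}
For an automorphism $\varphi$ of $D$, the operator $C_\varphi$ is complex symmetric if and only if $\varphi$ is a rotation or is involutive.
\end{theorem}

\begin{proof}
Suppose that $C_\varphi$ is complex symmetric and $\varphi$ is not a rotation. Then $p\ne0$, and the two claims give $\mu=\pm1$. The fixed points of $-\varphi_p$ are $\pm p/|p|\in\partial D$, so Lemma \ref{fix} excludes $\mu=-1$. Hence $\varphi=\varphi_p$, which is involutive.

Conversely, the kernel function of $R$ is $1/(1-zw)$, so rotations induce $R$-symmetric operators by Lemma \ref{ker}. If $\varphi$ is involutive and not a rotation, then $q=p\ne0$, so $\varphi=\varphi_p$. Rotate the disk to make $p$ real. Then $T=C_\varphi$ commutes with $R$, and hence so do the factors of its polar decomposition $T=U|T|$, in which $U$ is unitary. Since
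$$T=T^{-1}=U^*\bigl(U|T|^{-1}U^*\bigr),$$
uniqueness of the polar decomposition gives $U=U^*$. Thus $C=UR$ is a conjugation, and $CT^*C=UT^*U=U|T|U^2=T$.
\end{proof}

\section{Non-automorphisms}

Until Theorem \ref{thmB}, $\varphi$ is a nonconstant linear fractional self-map of $D$ which is not an automorphism and which fixes a point $a\in D$. By the Schwarz lemma, $\lambda=\varphi'(a)$ satisfies $0<|\lambda|<1$, and $\varphi$ has no other fixed point in $D$. Since $\lambda\ne1$, it has a second fixed point on $\hat{\mathbb{C}}$. We write this point as $1/b$, where $|b|\leqslant1$ and $b=0$ stands for $\infty$. The map
\begin{equation}\label{sigma}
\sigma(z)=\frac{z-a}{1-bz}=-a+(1-ab)\sum_{k=0}^\infty b^kz^{k+1}
\end{equation}
sends the two fixed points to $0$ and $\infty$, so $\sigma\circ\varphi=\lambda\sigma$.

Part (a) of the next lemma is known; see \cite{GH} and \cite{GZ}. The expansion in the proof is a kernel form of the conjugate-orthogonality of the powers of $\sigma$ studied in \cite{NS}. Part (b) is the identity that shortens the argument.

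\begin{lemma}\label{key}
Suppose that $C_\varphi$ is $C$-symmetric. Then

(a) $CK_a^{[1]}$ is a nonzero multiple of $\sigma$, and $|b|<1$;

(b) $-a\,Cz=(z-a)(1-bz)\,(C1)'$.
\end{lemma}

\begin{proof}
Since $\sigma$ is a local coordinate vanishing at $a$, near $(a,a)$ the kernel function of $C$ has an expansion $J(z,w)=\sum_{j,k\geqslant0}c_{jk}\sigma(z)^j\sigma(w)^k$. Lemma \ref{ker} gives $(\lambda^j-\lambda^k)c_{jk}=0$, so $c_{jk}=0$ for $j\ne k$. Thus
\begin{equation}\label{diag}
J(z,w)=F\bigl(\sigma(z)\sigma(w)\bigr)
\end{equation}
near $(a,a)$, with $F$ analytic near $0$.

Differentiate \eqref{diag} in $w$ at $w=a$. By \eqref{dw}, $CK_a^{[1]}=F'(0)\sigma'(a)\sigma$ near $a$, and hence on $D$. This is a nonzero element of $H^2(D)$, so $|b|<1$ by \eqref{sigma}. This proves (a).

Let $v(z)=(z-a)(1-bz)$. Then $v\sigma'=(1-ab)\sigma$, so \eqref{diag} gives
$$v(w)\,\partial_wJ(z,w)=v(z)\,\partial_zJ(z,w)$$
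near $(a,a)$, and hence on $D\times D$. Put $w=0$. Since $K_0=1$ and $K_0^{[1]}=z$, we get (b).
\end{proof}

For the converse statements we use the conjugations of \cite{NSTh}. Their kernel functions make the verification short.

\begin{lemma}\label{conj}
For $0\leqslant s<1$, the map $\Gamma_sf=k_s\cdot(Rf)\circ\varphi_s$ is a conjugation with kernel function
$$J_s(z,w)=\frac{\sqrt{1-s^2}}{1-sz-sw+zw}.$$
\end{lemma}

\begin{proof}
The linear map $f\mapsto k_s\cdot(f\circ\varphi_s)$ is an isometry because $|k_s|^2=|\varphi_s'|$ on $\partial D$. It is an involution because $\varphi_s$ is involutive and $k_s\cdot(k_s\circ\varphi_s)=1$. It commutes with $R$ because $s$ is real. So $\Gamma_s$ is a conjugation, and $(\Gamma_sK_w)(z)=k_s(z)/(1-w\varphi_s(z))=J_s(z,w)$.
\end{proof}

\subsection{Symbols with the fixed point at the origin}

Here only part (a) of Lemma \ref{key} is needed.

\begin{proposition}\label{zero}
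If $a=0$, then $C_\varphi$ is complex symmetric if and only if $|b|<1$.
\end{proposition}

\begin{proof}
Necessity is contained in Lemma \ref{key}(a). Conversely, rotate the disk so that $b=s\in[0,1)$. Define a conjugation on $H^2(D)=\mathbb{C}\oplus zH^2(D)$ by $C(c+zf)=\overline{c}+z\Gamma_sf$. Since $K_w=1+z\overline{w}K_w$ and
$$1-sz-sw+zw=(1-sz)(1-sw)+(1-s^2)zw,$$
its kernel function is
$$1+zwJ_s(z,w)=1+\frac{\sqrt{1-s^2}\,\sigma(z)\sigma(w)}{1+(1-s^2)\sigma(z)\sigma(w)}.$$
This depends only on $\sigma(z)\sigma(w)$. As $\sigma\circ\varphi=\lambda\sigma$, Lemma \ref{ker} shows that $C_\varphi$ is $C$-symmetric.
\end{proof}

\subsection{Symbols with the fixed point away from the origin}

Now each part of Lemma \ref{key} gives an equation in $a$ and $b$.

\begin{theorem}\label{affine}
If $a\ne0$, then $C_\varphi$ is complex symmetric if and only if $b=0$.
\end{theorem}

\begin{proof}
Let $C_\varphi$ be $C$-symmetric. By Lemma \ref{fix}, $C1=\gamma k_a$ with $|\gamma|=1$. Since $k_a'=\overline{a}k_a/(1-\overline{a}z)$, Lemma \ref{key}(b) becomes
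$$a\,Cz=\gamma\overline{a}\,\varphi_a\cdot(1-bz)k_a.$$
Take norms. As $\|Cz\|=1$, $\varphi_a$ is inner and $\langle zk_a,k_a\rangle=a$, we get
\begin{equation}\label{first}
1=\|(1-bz)k_a\|^2=1+|b|^2-2\operatorname{Re}(ab).
\end{equation}

Next, $\langle CK_a^{[1]},1\rangle=\langle C1,K_a^{[1]}\rangle=\gamma k_a'(a)$. So Lemma \ref{key}(a) and \eqref{norms} give
$$\frac{|a|}{\|\sigma\|}=\frac{|\langle\sigma,1\rangle|}{\|\sigma\|}=\frac{|k_a'(a)|}{\|K_a^{[1]}\|}=\frac{|a|}{\sqrt{1+|a|^2}}.$$
Hence $\|\sigma\|^2=1+|a|^2$, a relation also used in \cite{GZ}. By \eqref{sigma}, $\|\sigma\|^2=|a|^2+|1-ab|^2/(1-|b|^2)$. Therefore
\begin{equation}\label{second}
1=|b|^2+|1-ab|^2=1+|b|^2-2\operatorname{Re}(ab)+|ab|^2.
\end{equation}
Subtracting \eqref{first} from \eqref{second} leaves $|ab|^2=0$, so $b=0$.

Conversely, let $b=0$ and rotate the disk so that $a=s\in(0,1)$. Then $\sigma(z)=z-s$, and
$$J_s(z,w)=\frac{\sqrt{1-s^2}}{1-s^2+\sigma(z)\sigma(w)}$$
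depends only on $\sigma(z)\sigma(w)$. By Lemma \ref{ker}, $C_\varphi$ is $\Gamma_s$-symmetric.
\end{proof}

Collecting the cases gives Main Result B.

\begin{theorem}\label{thmB}
Let $\varphi$ be a nonconstant linear fractional self-map of $D$. Then $C_\varphi$ is complex symmetric on $H^2(D)$ exactly in the following cases:

(i) $\varphi$ fixes $0$ and a point of $\hat{\mathbb{C}}\setminus\overline{D}$;

(ii) $\varphi$ fixes $\infty$ and a point of $D$;

(iii) $\varphi$ is an involutive automorphism.
\end{theorem}

\begin{proof}
An automorphism $\mu\varphi_p$ satisfies (i) or (ii) if and only if $p=0$, that is, if and only if it is a rotation. So for automorphisms the statement is Theorem \ref{thmA}.

Suppose that $\varphi$ is not an automorphism. If it has no fixed point in $D$, then none of (i)--(iii) holds, and $C_\varphi$ is not complex symmetric by Lemma \ref{fix}. Otherwise let $a$ and $1/b$ be its fixed points as above. Condition (i) says that $a=0$ and $|b|<1$, and condition (ii) says that $b=0$. The statement now follows from Proposition \ref{zero} and Theorem \ref{affine}.
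\end{proof}

The norm computations in Theorem \ref{affine} depend on the explicit form of $\sigma$. They do not decide the question, raised in \cite{NSTh} and \cite{GZ}, of whether a symbol that is not linear fractional can induce a complex symmetric composition operator on $H^2(D)$.

\end{document}
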